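\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{Step}{Step}[section]

\newcommand{\R}{{\mathbb R}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}
\title[Sharp Sobolev inequalities and extremal maps]
{Sharp Sobolev inequalities and extremal maps:\\
a short proof of Hebey's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

Let $(M,g)$ be a closed connected smooth Riemannian manifold of dimension
$n \ge 3$, and write $q = 2^\star = 2n/(n-2)$. Fix an integer $p \ge 1$ and a
smooth map $A = (A_{ij})$ from $M$ to the positive definite symmetric
$p\times p$ matrices. Denote by $H_{1,p}^2(M)$ the space of maps
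$\cU = (u_1,\dots,u_p)$ with components in the Sobolev space
$H_1^2(M) = W^{1,2}(M)$. Put
$\Vert\cU\Vert_s^s = \sum_i\Vert u_i\Vert_s^s$,
$\Vert\nabla\cU\Vert_2^2 = \sum_i\Vert\nabla u_i\Vert_2^2$, and
$A(\cU,\cU) = \sum_{i,j}A_{ij}u_iu_j$. We study the best constants and the
cases of equality in
\begin{equation}\label{Gen}
\Vert\cU\Vert_q^2 \le K\Vert\nabla\cU\Vert_2^2 + \Lambda\int_MA(\cU,\cU)\,dv_g
\quad\hbox{for all } \cU \in H_{1,p}^2(M).
\end{equation}
With $\omega_n$ the volume of the unit $n$-sphere, set
$$K_n^2 = \frac{4}{n(n-2)\omega_n^{2/n}},\qquad \sigma = K_n^{-2},\qquad
c_n = \frac{n-2}{4(n-1)}.$$
The scalar curvature is $S_g$, and $\Delta_g = -\mathrm{div}_g\nabla$.
The terminology is that of Hebey \cite{Heb}. Thus $-A$ is {\it cooperative}
when $A_{ij} \le 0$ for $i \ne j$, and $A$ is {\it globally irreducible} when
no partition of $\{1,\dots,p\}$ into nonempty sets $I$, $I'$ has
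$A_{ij} \equiv 0$ on $I\times I'$. A map is {\it strongly positive} when each
component is positive, and {\it weakly positive} when each component is
positive or identically zero. It has {\it indeterminate sign} when its
components are neither all nonnegative nor all nonpositive. We give a short
proof of the following theorem, the main result of \cite{Heb}.

\begin{thm}[Hebey]\label{Thm}
Let $(M,g)$, $p$ and $A$ be as above.
\begin{enumerate}
\item[(a)] Inequality \eqref{Gen} forces $K \ge K_n^2$, and it holds with
$K = K_n^2$ for some $\Lambda$. There is a least such $\Lambda$, denoted by
$\Lambda_0$, and $\Lambda_0 > 0$.
\item[(b)] If $n \ge 4$, then for every $i$ and every $x \in M$,
\begin{equation}\label{Curv}
A_{ii}(x) \ge \frac{(n-2)K_n^2}{4(n-1)\Lambda_0}\,S_g(x).
\end{equation}
\end{enumerate}
Call $\cU \not\equiv 0$ extremal if it gives equality in \eqref{Gen} with
$K = K_n^2$ and $\Lambda = \Lambda_0$.
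\begin{enumerate}
\item[(c)] If $n \ge 4$ and \eqref{Curv} is strict for every $i$ and $x$, then
extremal maps exist. For each $\theta \in (0,1)$, those with
$\Vert\cU\Vert_q = 1$ form a compact subset of $C^{2,\theta}(M,\R^p)$.
\item[(d)] Extremal maps can have indeterminate sign. When extremal maps exist
and $-A$ is cooperative, one of them is weakly positive. If in addition $A$ is
globally irreducible, one of them is strongly positive.
\end{enumerate}
\end{thm}

For $p = 1$, the lower bounds go back to Aubin \cite{Aub1,Aub2}, the sharp
inequality is due to Hebey and Vaugon \cite{HV1}, and (c) is due to Djadli and
Druet \cite{DD} and Hebey and Vaugon \cite{HV2}. The proof in \cite{Heb} takes
as given the Hebey--Vaugon inequality and a local inequality that comes from
Druet \cite{Dru}. Both were obtained by blow-up analysis; see Morpurgo,
Nardulli and Qin \cite{MNQ} for a recent account of this method. That proof
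then uses a bubble decomposition for systems, a pointwise estimate found by
rescaling, De Giorgi--Nash--Moser iteration and an $L^1$-estimate in order to
show that the $L^2$-norm concentrates, with separate arguments for $n = 4$,
$n = 5$ and $n \ge 6$. Barbosa and Montenegro \cite{BM} treat more general
potentials when $n \ge 5$, again by blow-up analysis and iteration.

\medskip We replace all of these tools by two observations. First, the local
inequality, and with it the Hebey--Vaugon inequality, follows by a direct
computation from the stability of the {\it Euclidean} Sobolev inequality, in
normal coordinates centered at a center of mass. Second, if minimizers tend to
zero in $L^2$ and we divide them by their $L^2$-norms, then the weak limit
solves a linear system outside one point. For $n \ge 4$ a point is removable
for $L^2$-solutions, so this limit vanishes. This gives $L^2$-concentration in
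all dimensions $n \ge 4$, and disposes of the off-diagonal terms at the same
time.

Several ideas are borrowed. The approximation of $\Lambda_0$ from below, the
use of $L^2$-concentration against a local inequality, and the treatment of
signs follow \cite{Heb}. Comparison with a nearby Euclidean extremal was used
on manifolds by Li and Ricciardi \cite{LR}, after Bahri and Coron, inside a
blow-up argument. The conformal normalization and the test functions are those
of the Yamabe problem \cite{Aub2,LP}. The treatment of minimizing sequences
comes from \cite{BL,BN}, the regularity argument is a form of that of Brezis
and Kato \cite{BK}, and Step \ref{Dirac} is an argument of Lions \cite{Lio}.
The removability of a point is the classical fact behind the essential
self-adjointness of the Laplacian on $C_c^\infty(\R^n\setminus\{0\})$ for
$n \ge 4$, see \cite[Chapter X]{RS}.

\medskip Apart from textbook Riemannian geometry and linear elliptic theory, we
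quote two results. A {\it bubble} centered at $a \in \R^n$ is a function
$$B(x) = c\left(\frac{\mu}{\mu^2+|x-a|^2}\right)^{\frac{n-2}{2}},
\qquad c \in \R,\ \mu > 0.$$
On $\R^n$ let $D(u) = \Vert\nabla u\Vert_2^2 - \sigma\Vert u\Vert_q^2$. The
first result is the sharp Sobolev inequality of Aubin \cite{Aub1} and Talenti
\cite{Tal}, with the remainder of Bianchi and Egnell \cite{BE}: $D$ vanishes on
bubbles, and for each $u \in L^q(\R^n)$ with $\nabla u \in L^2(\R^n)$ there is
a bubble $B$ such that
\begin{equation}\label{BE}
\Vert\nabla(u-B)\Vert_2^2 \le C(n)D(u).
\end{equation}
The second is the Brezis--Lieb lemma \cite{BL}: if $(u_\alpha)$ is bounded in
$L^q$ and $u_\alpha \to u$ almost everywhere, then
$\Vert u_\alpha\Vert_q^q - \Vert u_\alpha-u\Vert_q^q \to \Vert u\Vert_q^q$.

Sections \ref{Sec1} and \ref{Sec2} derive Theorem \ref{Thm} from two lemmas,
one for each of the above observations. The lemmas are proved in Sections
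\ref{Sec3} and \ref{Sec4}.

\section{Proof of the first part of Theorem \ref{Thm}}\label{Sec1}

Assertions (a) and (b) reduce to a statement about functions. For
$u \in H_1^2(M)$ put
$$Y_g(u) = \int_M\left(|\nabla u|^2 + c_nS_gu^2\right)dv_g
- \sigma\left(\int_M|u|^q\,dv_g\right)^{2/q}.$$

\begin{lem}\label{Scalar}
Let $n \ge 3$ and $x_0 \in M$.
\begin{enumerate}
\item[(i)] For each $\varepsilon > 0$ there is $h \in C^\infty(M)$ with
$h(x_0) = \varepsilon$ such that $Y_g(u) + \int_Mhu^2dv_g \ge 0$ for all
$u \in H_1^2(M)$.
\item[(ii)] Suppose that $h \in C^0(M)$, $\tau \ge 0$, and
$Y_g(u) + \int_Mhu^2dv_g \ge \tau\Vert u\Vert_q^2$ for all $u \in H_1^2(M)$.
Then $\tau = 0$. If $n \ge 4$, then also $h(x_0) \ge 0$.
\end{enumerate}
\end{lem}

Grant the lemma for now, and take $h$ as in (i). Since $q > 2$, we have
$\Vert\cU\Vert_q^2 \le \sum_i\Vert u_i\Vert_q^2$. Summing over the components
gives
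\begin{equation}\label{Vec}
\sigma\Vert\cU\Vert_q^2 \le \Vert\nabla\cU\Vert_2^2
+ \sum_{i=1}^p\int_M(c_nS_g+h)u_i^2\,dv_g
\end{equation}
for all $\cU \in H_{1,p}^2(M)$. As $A$ is uniformly positive definite,
\eqref{Gen} holds with $K = K_n^2$ and $\Lambda$ large. The admissible values
of $\Lambda$ form a closed half-line $[\Lambda_0,+\infty)$, where
$\Lambda_0 > 0$, as one sees by testing a constant map.

Conversely, assume \eqref{Gen} with $K > 0$, and apply it to maps whose only
nonzero component is the $i$th. Then
$$Y_g(u) + \int_M\left(K^{-1}\Lambda A_{ii} - c_nS_g\right)u^2dv_g
\ge (K^{-1}-\sigma)\Vert u\Vert_q^2$$
for all $u \in H_1^2(M)$. By (ii), $K \ge K_n^2$. With $K = K_n^2$,
$\Lambda = \Lambda_0$ and $n \ge 4$, (ii) also gives
$\sigma\Lambda_0A_{ii} \ge c_nS_g$, which is \eqref{Curv}. This proves (a)
and (b).

\section{Proof of the second part of Theorem \ref{Thm}}\label{Sec2}

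Assertion (c) rests on the following lemma, proved in Section \ref{Sec4}.

\begin{lem}\label{NoVan}
Let $n \ge 4$. Let $H_\alpha = (H^\alpha_{ij})$ and $H = (H_{ij})$ be smooth
maps from $M$ to the symmetric $p\times p$ matrices, with $H_\alpha \to H$
uniformly. Assume that $H$ is positive definite and that $H_{ii} > c_nS_g$ on
$M$ for each $i$. Let
$\cU_\alpha = (u_\alpha^1,\dots,u_\alpha^p) \in H_{1,p}^2(M)$ be weak solutions
of
\begin{equation}\label{Sys}
\Delta_gu_\alpha^i + \sum_{j=1}^pH^\alpha_{ij}u_\alpha^j
= \lambda_\alpha|u_\alpha^i|^{q-2}u_\alpha^i,\qquad i = 1,\dots,p,
\end{equation}
with $\Vert\cU_\alpha\Vert_q = 1$ and $0 < \lambda_\alpha \le \sigma$. Then
$\inf_\alpha\Vert\cU_\alpha\Vert_2 > 0$.
\end{lem}

We begin with existence and compactness in $L^q$. For
$0 < \Lambda \le \Lambda_0$ set
$$E_\Lambda(\cU) = \Vert\nabla\cU\Vert_2^2
+ \sigma\Lambda\int_MA(\cU,\cU)\,dv_g,\qquad
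\lambda(\Lambda) = \inf_{\Vert\cU\Vert_q = 1}E_\Lambda(\cU).$$
The definition of $\Lambda_0$ says that
$\lambda(\Lambda) < \sigma \le \lambda(\Lambda_0)$ for $\Lambda < \Lambda_0$.
Since
\begin{equation}\label{Sandwich}
E_{\Lambda_0} \le (\Lambda_0/\Lambda)E_\Lambda,
\end{equation}
we have $\lambda(\Lambda) > 0$ and $\lambda(\Lambda_0) = \sigma$. The
normalized extremal maps are thus the minimizers for $\lambda(\Lambda_0)$.

Let $(\cU_\alpha)$ be a minimizing sequence for $\lambda = \lambda(\Lambda)$.
Along a subsequence it converges to some $\cU$ weakly in $H_{1,p}^2(M)$,
strongly in $L^2$, and almost everywhere. Put $t = \Vert\cU\Vert_q^q$. By the
Brezis--Lieb lemma $\Vert\cU_\alpha-\cU\Vert_q^q \to 1-t$, so \eqref{Vec}
yields
$$\lambda = E_\Lambda(\cU) + \lim_\alpha E_\Lambda(\cU_\alpha-\cU)
\ge \lambda t^{2/q} + \sigma(1-t)^{2/q}.$$
Now $0 < \lambda \le \sigma$, and $t^{2/q} + (1-t)^{2/q} > 1$ for $0 < t < 1$.
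Hence
\begin{equation}\label{Alt}
\hbox{either $\cU_\alpha \to \cU$ in $L^q$ and $\cU$ is a minimizer,
or $\cU \equiv 0$ and $\lambda = \sigma$.}
\end{equation}
In particular $\lambda(\Lambda)$ is attained whenever $\Lambda < \Lambda_0$.

Assume the hypotheses of (c). Let $\Lambda_\alpha \le \Lambda_0$ tend to
$\Lambda_0$, and let $\cU_\alpha$ be a minimizer for
$\lambda_\alpha = \lambda(\Lambda_\alpha)$. It solves \eqref{Sys} with
$H_\alpha = \sigma\Lambda_\alpha A$, so by Lemma \ref{NoVan} no subsequence
tends to $0$ in $L^2$. By \eqref{Sandwich}, $(\cU_\alpha)$ is a minimizing
sequence for $\lambda(\Lambda_0)$. By \eqref{Alt}, a subsequence converges in
$L^q$ to a normalized extremal map. The choice $\Lambda_\alpha < \Lambda_0$
shows that such maps exist. The choice $\Lambda_\alpha = \Lambda_0$ shows that
they form a compact subset of $L^q$.

\medskip To finish (c) we check that, for any $n \ge 3$, a set ${\mathcal K}$
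of normalized extremal maps which is compact in $L^q$ is compact in
$C^{2,\theta}$. The coercive operator $L = \Delta_g + \sigma\Lambda_0A$ is an
isomorphism from $W^{2,r}$ onto $L^r$ for $1 < r < \infty$. Given $k > 0$,
write the Euler--Lagrange system of $\cU \in {\mathcal K}$ as
$L\cU = P\cU + F$, where $P$ is diagonal and
$$P_{ii} = \sigma|u_i|^{q-2}{\bf 1}_{\{|u_i| > k\}},\qquad
|F_i| \le \sigma k^{q-1}.$$
Fix $s \in [q,\infty)$. By H\"older's inequality and the embedding
$W^{2,r} \subset L^s$, where $1/r = 1/s + 2/n$, the norm of $L^{-1}P$ on $L^s$
is at most $C_s\max_i\Vert P_{ii}\Vert_{n/2}$. Compactness in $L^q$ makes this
bound tend to $0$ as $k \to \infty$, uniformly on ${\mathcal K}$. Choose $k$ so
that $L^{-1}P$ has norm at most $1/2$ on both $L^q$ and $L^s$. Then
$\cU = \sum_{m \ge 0}(L^{-1}P)^mL^{-1}F$, and ${\mathcal K}$ is bounded in
$L^s$. As $s$ is arbitrary, the system shows that ${\mathcal K}$ is bounded in
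every $W^{2,r}$, hence in $C^1$. The functions $|u_i|^{q-2}u_i$ are then
bounded in $C^1$, and the Schauder estimates bound ${\mathcal K}$ in
$C^{2,\theta'}$ for each $\theta' < 1$. Taking $\theta' > \theta$ proves (c).
Taking for ${\mathcal K}$ a single map shows that extremal maps are always
$C^{2,\theta}$.

\medskip We turn to (d). Suppose that $-A$ is cooperative and that $\cU$ is
extremal, and let $\hat\cU = (|u_1|,\dots,|u_p|)$. Since
$A(\hat\cU,\hat\cU) \le A(\cU,\cU)$, the map $\hat\cU$ is extremal too. Its
Euler--Lagrange system gives
$\Delta_g\hat u_i + \sigma\Lambda_0A_{ii}\hat u_i \ge 0$, so $\hat\cU$ is
weakly positive by the strong maximum principle. If $\hat u_i \equiv 0$, the
$i$th equation reads $\sum_{j \ne i}A_{ij}\hat u_j = 0$, whence
$A_{ij} \equiv 0$ for every $j$ with $\hat u_j > 0$. So no component vanishes
when $A$ is globally irreducible.

For an example of indeterminate sign, take a flat torus with $n \ge 4$, and
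$p \ge 2$. Let $A'$ have diagonal entries $p$ and all other entries $-1$. Put
$R = \mathrm{diag}(-1,1,\dots,1)$ and $A = RA'R$. Both matrices are positive
definite, they have the same $\Lambda_0$, and $R$ exchanges their extremal
maps, which exist by (c). Suppose that $\cW$ is a nonnegative extremal map for
$A$. The previous paragraph, applied to $A'$ and $R\cW$, shows that $\cW$ is
strongly positive and extremal for $A'$. This is impossible, since then
$A'(\cW,\cW) < A(\cW,\cW)$ everywhere. Hence every extremal map for $A$ has
indeterminate sign. Only the two lemmas remain to be proved.

\section{Proof of Lemma \ref{Scalar}}\label{Sec3}

If $\hat g = \varphi^{q-2}g$ and $\hat u = u/\varphi$, then $u$ and $\hat u$
have the same $L^q$-norm in their respective metrics, and
\begin{equation}\label{Conf}
Y_{\hat g}(\hat u) = Y_g(u),\qquad
\int_M\varphi^{2-q}h\hat u^2dv_{\hat g} = \int_Mhu^2dv_g.
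\end{equation}
So the lemma is unaffected by a conformal change with $\varphi(x_0) = 1$. Take
$\hat g = e^{2\psi}g$, where at $x_0$ we prescribe $\psi = 0$, $d\psi = 0$ and
$(n-2)\nabla^2\psi = \Ric_g - \frac{1}{2(n-1)}S_g\,g$. At $x_0$ this gives
$\Ric_{\hat g} = \Ric_g - (n-2)\nabla^2\psi + (\Delta_g\psi)g = 0$. In Steps
\ref{Compare}--\ref{Test} we therefore assume that $\Ric_g(x_0) = 0$.

In these three steps $\delta > 0$ is small. We work in normal coordinates $x$
centered at a point $y$ with $d_g(x_0,y) < 2\delta$, on the ball
$\Omega = \{|x| < 3\delta\}$. Norms and gradients without the index $g$ are
Euclidean, and $C$ depends only on $(M,g)$. We write $dv_g = J\,dx$ and
$|x\wedge\xi|^2 = |x|^2|\xi|^2 - (x\cdot\xi)^2$, and we set
$$T(u) = \int_\Omega|x\wedge\nabla u|^2dx,\qquad
N(u) = \int_\Omega\left(|x|^2|\nabla u|^2 + |x|^2|u|^q + u^2\right)dx.$$
A bubble satisfies $|x-a||\nabla B| \le (n-2)|B|$ and
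$|x-a|^2|B|^{q-2} \le |c|^{q-2}$, and $\Vert B\Vert_q$ is a fixed multiple of
$|c|$. Thus, when $\Vert B\Vert_q \le 2$,
\begin{equation}\label{Bub}
|x-a|^2\left(|\nabla B|^2 + |B|^q\right) \le CB^2.
\end{equation}

\begin{Step}\label{Compare}
If $u$ is Lipschitz with compact support in $\Omega$, and
$\frac12 \le \Vert u\Vert_q \le 1$, then
\begin{equation}\label{Comp}
|Y_g(u) - D(u)| \le CT(u) + C\delta N(u).
\end{equation}
\end{Step}

\begin{proof}[Proof of Step \ref{Compare}]
On $\Omega$ we have $|\Ric_g| + |S_g| \le C\delta$. The expansion
$J = 1 - \frac16\Ric_g(y)(x,x) + O(|x|^3)$ then gives
\begin{equation}\label{Jac}
|J-1| \le C\delta|x|^2.
\end{equation}
The symmetric matrix $(g^{ij}-\delta^{ij})$ is $O(|x|^2)$, and it annihilates
$x$ by the Gauss lemma. Hence
$\big||\xi|_g^2 - |\xi|^2\big| \le C|x\wedge\xi|^2$ for every covector $\xi$.
Insert these bounds in the definition of $Y_g$, and use that $t \mapsto
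t^{2/q}$ is Lipschitz away from $0$.
\end{proof}

\begin{Step}\label{Local}
Every $u \in C_c^\infty(B_{x_0}(\delta))$ satisfies
$Y_g(u) \ge -C\delta\int_Mu^2dv_g$.
\end{Step}

\begin{proof}[Proof of Step \ref{Local}]
Let $u \not\equiv 0$, and choose $y \in M$ to minimize
$\int_Md_g(y,\cdot)^2|u|^qdv_g$. Comparison with $x_0$ shows that
$d_g(x_0,y) < 2\delta$. In normal coordinates at $y$, the support of $u$ lies
in $\Omega$, and the vanishing of the first variation in $y$ reads
\begin{equation}\label{Center}
\int_\Omega x|u|^qJ\,dx = 0.
\end{equation}
Normalize $\Vert u\Vert_q = 1$, and write $D$, $T$, $N$ for $D(u)$, $T(u)$,
$N(u)$. If $D \ge \delta$, then $T \le N \le C\delta^2(1+D) \le C\delta D$, and
\eqref{Comp} gives $Y_g(u) \ge 0$.

Assume now that $D < \delta$. By \eqref{BE} we can write $u = B + w$ on $\R^n$,
where $B$ is a bubble centered at some $a$, and
\begin{equation}\label{Rem}
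\Vert\nabla w\Vert_2^2 + \Vert w\Vert_q^2 \le CD.
\end{equation}
In particular $\Vert w\Vert_q \le 1$, $\Vert B\Vert_q \le 2$ and
$\Vert\nabla B\Vert_2 \le C$. We estimate $a$, $T$ and $N$ in turn. The ball
$\Omega' = \{|x-a| < |a|+3\delta\}$ contains $\Omega$, and
$\int_{\Omega'}(x-a)|B|^qdx = 0$ by symmetry. With \eqref{Center}, this gives
$$a = \int_\Omega x(1-J)|u|^qdx
- \int_{\Omega'}(x-a)\left(|u|^q-|B|^q\right)dx.$$
By \eqref{Jac}, \eqref{Rem} and H\"older's inequality,
$|a| \le C\delta^3\sqrt N + C(|a|+\delta)\sqrt D$. Since $D < \delta$ is small,
$$|a|^2 \le C\delta^2(D+N).$$
As $B$ is radial about $a$, we have
$x\wedge\nabla u = a\wedge\nabla B + x\wedge\nabla w$. Therefore
$$T \le C|a|^2 + C\delta^2D \le C\delta^2(D+N).$$
Next,
$\int_\Omega B^2dx \le 2\Vert u\Vert_2^2 + C\delta^2\Vert w\Vert_q^2$ by
H\"older's inequality. So \eqref{Bub} and \eqref{Rem} give
$$N \le \Vert u\Vert_2^2 + C\int_\Omega B^2dx + C|a|^2 + C\delta^2D
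\le C\Vert u\Vert_2^2 + C\delta^2(D+N),$$
and hence $N \le C\Vert u\Vert_2^2 + C\delta^2D$. Returning to \eqref{Comp}, we
obtain
$$Y_g(u) \ge D - C\delta(D+N)
\ge (1-C\delta)D - C\delta\Vert u\Vert_2^2.$$
For small $\delta$ we have $1-C\delta \ge 0$ and $J \ge 1/2$, and the claim
follows.
\end{proof}

\begin{Step}\label{Test}
Assertion {\rm (ii)} of Lemma \ref{Scalar} holds.
\end{Step}

\begin{proof}[Proof of Step \ref{Test}]
Take $y = x_0$ and fix $\delta$. Here the symbols $O$ and $o$ refer to
$\mu \to 0$ and may depend on $\delta$. Let $B_\mu$ be the positive bubble
centered at $0$ with parameter $\mu$ and $\Vert B_\mu\Vert_q = 1$. Let $b_\mu$
be its value on $|x| = \delta$, and put $u_\mu = (B_\mu-b_\mu)^+$. Both $b_\mu$
and $\int B_\mu^{q-1}dx$ are $O(\mu^{(n-2)/2})$, and
$u_\mu^q \ge B_\mu^q - qb_\mu B_\mu^{q-1}$ on $\R^n$ by convexity. So
$1 - O(\mu^{n-2}) \le \Vert u_\mu\Vert_q \le 1$. Since
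$\Vert\nabla u_\mu\Vert_2^2 \le \sigma$, we get $D(u_\mu) = O(\mu^{n-2})$.
Moreover $T(u_\mu) = 0$, and by \eqref{Bub},
$$N(u_\mu) \le C\int_{|x|<\delta}B_\mu^2\,dx
\le C\Vert u_\mu\Vert_2^2 + O(\mu^{n-2}).$$
The hypothesis of (ii) and \eqref{Comp} now give
$$\tau\left(\int_Mu_\mu^q\,dv_g\right)^{2/q}
\le \Big(C\delta + \sup_{B_{x_0}(\delta)}h\Big)\int_Mu_\mu^2\,dv_g
+ O(\mu^{n-2}).$$
The $u_\mu$ are bounded in $L^q$ and tend to $0$ almost everywhere, so they
tend to $0$ in $L^2(M)$. Thus $\tau = 0$. On $0 < |x| < \delta$, the functions
$\mu^{2-n}u_\mu^2$ converge to a positive multiple of
$(|x|^{2-n}-\delta^{2-n})^2$, which is not integrable if $n \ge 4$. In that
case $\mu^{n-2} = o(\Vert u_\mu\Vert_2^2)$ by Fatou's lemma, so
$C\delta + \sup_{B_{x_0}(\delta)}h \ge 0$. Letting $\delta \to 0$ gives
$h(x_0) \ge 0$.
\end{proof}

\begin{Step}\label{Glue}
Assertion {\rm (i)} of Lemma \ref{Scalar} holds.
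\end{Step}

\begin{proof}[Proof of Step \ref{Glue}]
We return to the original metric and its norms. Step \ref{Local} and
\eqref{Conf} apply at any point. So each $z \in M$ has an open neighborhood
$O_z$ such that $Y_g(u) \ge -\varepsilon\Vert u\Vert_2^2$ for
$u \in C_c^\infty(O_z)$. We may assume that $x_0 \notin O_z$ when $z \ne x_0$.
Choose finitely many smooth functions $\eta_k \ge 0$, compactly supported in
distinct members of this cover, with $\sum_k\eta_k^2 = 1$. All but one vanish
near $x_0$, so all are constant there. Hence
$h = \varepsilon + \sum_k|\nabla\eta_k|^2$ satisfies $h(x_0) = \varepsilon$.
For smooth $u$,
$$\sum_k|\nabla(\eta_ku)|^2 = |\nabla u|^2 + (h-\varepsilon)u^2,\qquad
\Vert u\Vert_q^2 = \Big\Vert\sum_k\eta_k^2u^2\Big\Vert_{q/2}
\le \sum_k\Vert\eta_ku\Vert_q^2.$$
It follows that
$$Y_g(u) + \int_Mhu^2dv_g
\ge \sum_k\left(Y_g(\eta_ku) + \varepsilon\Vert\eta_ku\Vert_2^2\right) \ge 0.$$
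By density this holds on $H_1^2(M)$, and Lemma \ref{Scalar} is proved.
\end{proof}

\section{Proof of Lemma \ref{NoVan}}\label{Sec4}

Suppose that $\rho_\alpha = \Vert\cU_\alpha\Vert_2 \to 0$ along a subsequence.
Put $\cV_\alpha = \cU_\alpha/\rho_\alpha$, with components $v_\alpha^i$. After
a further extraction, $\cV_\alpha \rightharpoonup \cV$ weakly in $L^2$, and the
measures $\nu_\alpha^i = |u_\alpha^i|^qdv_g$ converge weakly to measures
$\nu^i$ with $\sum_i\nu^i(M) = 1$.

For $f \in C^\infty(M)$ we have
\begin{equation}\label{Cacc}
\sigma\Vert fu_\alpha^i\Vert_q^2 - C_f\rho_\alpha^2
\le \Vert\nabla(fu_\alpha^i)\Vert_2^2
\le \sigma\int_Mf^2d\nu_\alpha^i + C_f\rho_\alpha^2,
\end{equation}
where $C_f$ does not depend on $\alpha$. The first inequality is Lemma
\ref{Scalar}(i). For the second, test the $i$th equation of \eqref{Sys} with
$f^2u_\alpha^i$, and use
$|\nabla(fu)|^2 = \langle\nabla u,\nabla(f^2u)\rangle + |\nabla f|^2u^2$.

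\begin{Step}\label{Dirac}
There are $i_0$ and $x_0$ such that $\nu^{i_0}$ is the Dirac mass at $x_0$ and
$\nu^i = 0$ for $i \ne i_0$.
\end{Step}

\begin{proof}[Proof of Step \ref{Dirac}]
In the limit, \eqref{Cacc} gives
$(\int|f|^qd\nu^i)^{2/q} \le \int f^2d\nu^i$. Let $f$ converge boundedly and
pointwise to the indicator function of a closed set $Z$. Then
$\nu^i(Z)^{2/q} \le \nu^i(Z) \le 1$, so $\nu^i(Z)$ is $0$ or $1$. As the total
mass is $1$, exactly one $\nu^i$ is nonzero, and its support cannot contain two
points.
\end{proof}

\begin{Step}\label{Bound}
Let $f \in C^\infty(M)$. If $i \ne i_0$, or if $x_0 \notin \supp f$, then
$(fv_\alpha^i)_\alpha$ is bounded in $H_1^2(M)$.
\end{Step}

\begin{proof}[Proof of Step \ref{Bound}]
In both cases $\nu_\alpha^i(\supp f) \to 0$. By H\"older's inequality,
$$\int_Mf^2d\nu_\alpha^i
\le \nu_\alpha^i(\supp f)^{2/n}\Vert fu_\alpha^i\Vert_q^2
= o(1)\Vert fu_\alpha^i\Vert_q^2.$$
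So \eqref{Cacc} gives first $\Vert fu_\alpha^i\Vert_q = O(\rho_\alpha)$, and
then $\Vert\nabla(fu_\alpha^i)\Vert_2 = O(\rho_\alpha)$.
\end{proof}

\begin{Step}\label{Remove}
The weak limit $\cV$ is zero.
\end{Step}

\begin{proof}[Proof of Step \ref{Remove}]
Divide \eqref{Sys} by $\rho_\alpha$ and test it with
$f \in C_c^\infty(M\setminus\{x_0\})$. By Step \ref{Bound}, the nonlinear term
satisfies
$$\int_M|u_\alpha^i|^{q-2}|fv_\alpha^i|\,dv_g
\le \nu_\alpha^i(\supp f)^{2/n}\Vert fv_\alpha^i\Vert_{q/2} \to 0.$$
Hence the distribution $\Delta_g\cV + H\cV$ is supported in $\{x_0\}$. In a
chart centered at $x_0$, each of its components is a finite combination of
derivatives of the Dirac mass, so its Fourier transform is a polynomial $Q$.
Since $\cV \in L^2$, this component belongs to $W^{-2,2}(\R^n)$, that is,
$$\int_{\R^n}\frac{|Q(\xi)|^2}{(1+|\xi|^2)^2}\,d\xi < +\infty.$$
If $Q \ne 0$, the means of $|Q|^2$ over large spheres are bounded below by a
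positive constant, and the integral diverges because $n \ge 4$. So
$\Delta_g\cV + H\cV = 0$ on all of $M$. Then $\cV$ is smooth and
$\Vert\nabla\cV\Vert_2^2 + \int_MH(\cV,\cV)dv_g = 0$. As $H$ is positive
definite, $\cV = 0$.
\end{proof}

We can now conclude. By Steps \ref{Bound} and \ref{Remove} and Rellich's
theorem, $v_\alpha^i \to 0$ in $L^2(M)$ for $i \ne i_0$, and
$v_\alpha^{i_0} \to 0$ in $L^2_{loc}(M\setminus\{x_0\})$. Since
$\Vert\cV_\alpha\Vert_2 = 1$, the measures $(v_\alpha^{i_0})^2dv_g$ converge
weakly to the Dirac mass at $x_0$, and all other products
$v_\alpha^iv_\alpha^j$ tend to $0$ in $L^1$. Given $\varepsilon > 0$, take $h$
from Lemma \ref{Scalar}(i) at this point $x_0$. Testing \eqref{Sys} with
$\cU_\alpha$ and using \eqref{Vec}, we find
$$\int_MH_\alpha(\cU_\alpha,\cU_\alpha)\,dv_g
\le \sigma - \Vert\nabla\cU_\alpha\Vert_2^2
\le \sum_{i=1}^p\int_M(c_nS_g+h)(u_\alpha^i)^2dv_g.$$
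Divide by $\rho_\alpha^2$ and let $\alpha \to +\infty$. The result is
$$H_{i_0i_0}(x_0) \le c_nS_g(x_0) + \varepsilon.$$
For small $\varepsilon$ this contradicts the hypothesis on $H$. Lemma
\ref{NoVan} is proved, and with it Theorem \ref{Thm}.

\end{document}
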